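\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\DeclareMathOperator{\Inte}{Int}
\def\om{\omega}
\def\cont{\mathfrak c}
\def\sm{\setminus}
\def\emp{\emptyset}
\let\sub=\subseteq

\newtheorem{thm}{Theorem}[section]
\newtheorem{example}[thm]{Example}

\title[The weight and the Nagami number]{The weight and the Nagami number:\\
an elementary proof of Tkachenko's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weight; Network weight; Nagami number; Lindel\"of $\Sigma$-space; Separable}
\subjclass{Primary 54A25; Secondary 54C30, 54D20, 54H11}

\begin{document}

\begin{abstract}
We give a short proof of Tkachenko's theorem that
$w(X)\leq |C(X)|\leq nw(Y)^{Nag(Y)}$ whenever $Y$ is dense in a Tychonoff
space $X$. Starting from the definition of the Nagami number and using only
compactness, we code each continuous function on $Y$ by a list of $Nag(Y)$
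open sets, all taken from one family of size at most $nw(Y)$.

The same argument gives Tkachenko's bounds for Lindel\"of $\Sigma$-groups and
for regular Lindel\"of $\Sigma$-subspaces of separable Hausdorff spaces. An
example shows that the last of these fails without regularity.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A compact Hausdorff space has the same weight and network weight, by a
classical theorem of Arhangel'skii (see \cite[Theorem~3.1.19]{Eng}). The
equality can fail even for countable Tychonoff spaces. Tkachenko showed in
\cite[Theorems~2.1 and~2.3]{Tk} that the gap is controlled by the
\textit{Nagami number}: \textit{If $Y$ is dense in a Tychonoff space $X$, then
$w(X)\leq |C(X)|\leq nw(Y)^{Nag(Y)}$.} This is a counterpart, for networks, of
the inequality $|C(X)|\leq w(X)^{wl(X)}$ of Comfort and Hager \cite{CH}, in
which $wl(X)$ is the weak Lindel\"of number.

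The proof in \cite{Tk} takes place in the function space $C_p(Y)$. It combines
the equality $nw(C_p(Y))=nw(Y)$, the behavior of the Nagami number in finite
powers, the Arhangel'skii--Pytkeev theorem on tightness, the $Nag(Y)$-stability
of $Y$, and the duality between stability and monolithicity.

The only other proof we know is due to Reznichenko \cite[Corollary~2]{Rez} and
treats the case $Nag(Y)=\om$. He represents $Y$ as a continuous image of a
Lindel\"of $p$-space of weight $nw(Y)$ \cite[Lemma~1]{Rez} and then constructs
a small sequentially dense subset of $C_p(Y)$. The second step could be
replaced by an appeal to \cite{CH}. The first depends on the description of
Lindel\"of $\Sigma$-spaces by perfect mappings, on the theorem about diagonal
products of such mappings, and on the equality of weight and $i$-weight in
Lindel\"of $p$-spaces.

In Section~\ref{Sec:2} we prove the theorem for all values of the Nagami
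number by defining an injection of $C(Y)$ into a set of size at most
$nw(Y)^{Nag(Y)}$. No topology on $C(Y)$, no auxiliary space, and none of the
results listed above is needed. The ingredients are old. Choosing open sets
for pairs of elements of a network is Arhangel'skii's device for compact
spaces (see \cite[Lemma~3.1.18]{Eng}). Passing from a compact set to an element
of a Nagami family is the usual way to prove stability (see
\cite[Proposition~5.3.15]{AT}). Counting functions by describing them in terms
of a small family of sets is the idea behind \cite{CH} and \cite{Rez}. What
shortens the argument is that, on a suitable element of the Nagami family, a
\emph{single} open set from a small family separates two given level sets of a
function.

Sections~\ref{Sec:3} and~\ref{Sec:4} are not needed for the main theorem. There
we recover two applications from \cite{Tk}, again without stability, and
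answer \cite[Problem~4.2]{Tk} in the negative.

\subsection{Notation and terminology}\label{SubS}
Spaces are non-empty and, unless they are called Hausdorff, Tychonoff. We write
$w$, $nw$, and $\psi$ for weight, network weight, and pseudocharacter, and
$C(X)$ for the set of continuous real-valued functions on $X$. As usual,
cardinal functions take only infinite values, and $\cont=2^\om$. The set
$\{x\in X: f(x)\leq p\}$ is abbreviated to $\{f\leq p\}$, and similarly for
other inequalities.

Call a family $\mathcal F$ of closed subsets of $\beta X$ a \textit{Nagami
family} for $X$ if, whenever $x\in X$ and $y\in\beta X\sm X$, some
$F\in\mathcal F$ contains $x$ and misses $y$. The \textit{Nagami number}
$Nag(X)$ is the least infinite $\kappa$ such that $X$ has a Nagami family of
size at most $\kappa$. The spaces with $Nag(X)=\om$ are the \textit{Lindel\"of
$\Sigma$-spaces}.

A family $\mathcal B$ of open subsets of $X$ is \textit{separating} if any two
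distinct points of $X$ have disjoint neighborhoods that belong to $\mathcal B$.

\section{The number of continuous functions}\label{Sec:2}

\begin{thm}\label{Th:1}
Every Tychonoff space $X$ satisfies
\[
w(X)\leq |C(X)|\leq nw(X)^{Nag(X)}.
\]
Moreover, $nw(X)$ can be replaced by any infinite cardinal $\lambda$ such that
$X$ has a separating family of size at most $\lambda$.
\end{thm}

\begin{proof}
The first inequality holds because the cozero sets form a base. Take a network
of size at most $nw(X)$. For each pair of its elements that have disjoint open
neighborhoods, choose one such pair of neighborhoods. Since $X$ is Hausdorff,
the chosen sets form a separating family of size at most $nw(X)$. So it remains
to prove that $|C(X)|\leq\lambda^\kappa$, where $\kappa=Nag(X)$ and $\lambda$
is as in the statement.

Fix a Nagami family $\mathcal F$ with $|\mathcal F|\leq\kappa$ and a separating
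family $\mathcal B$ with $|\mathcal B|\leq\lambda$. Enlarging them, we may
assume that both are closed under finite unions and intersections, that
$\beta X\in\mathcal F$, and that $\emp,X\in\mathcal B$. Then
\begin{equation}\label{eq:1}
\text{disjoint compact sets $L,M\sub X$ have disjoint neighborhoods in
$\mathcal B$.}
\end{equation}
Indeed, given $a\in L$, separate $a$ from each point of $M$ and pass to a finite
subcover of $M$. Taking an intersection and a union, we get disjoint
$U_a,V_a\in\mathcal B$ with $a\in U_a$ and $M\sub V_a$. Now cover $L$ by
finitely many sets $U_a$, and take their union and the intersection of the
corresponding sets $V_a$.\smallskip

\emph{The code of a function.} Let $T$ be the set of triples $t=(F,p,q)$, where
$F\in\mathcal F$ and $p<q$ are rational. For $f\in C(X)$ and $t\in T$, let
$c_f(t)$ be any $U\in\mathcal B$ such that
\begin{equation}\label{eq:2}
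F\cap\{f\leq p\}\sub U\quad\text{and}\quad F\cap\{f\geq q\}\cap U=\emp.
\end{equation}
If there is no such $U$, put $c_f(t)=\emp$. In both cases $c_f(t)$ satisfies
the second condition in \eqref{eq:2}. Since
$|\mathcal B^T|\leq\lambda^\kappa$, it suffices to show that the mapping
$f\mapsto c_f$ of $C(X)$ to $\mathcal B^T$ is one-to-one.\smallskip

\emph{Distinct functions have distinct codes.} Let $f\neq g$, say
$f(x)<p<q<g(x)$ with $x\in X$ and $p,q$ rational. Put $A=\{f\leq p\}$,
$B=\{f\geq q\}$, and
\[
K=\bigcap\{F\in\mathcal F: x\in F\}.
\]
The set $K$ is compact, and $K\sub X$ because $\mathcal F$ is a Nagami family.
By \eqref{eq:1}, there are disjoint $U,V\in\mathcal B$ with $K\cap A\sub U$ and
$K\cap B\sub V$. Thus $K$ misses the set
\[
E=(A\sm U)\cup(B\sm V).
\]
As $E$ is closed in $X$ and $K\sub X$, the closure of $E$ in $\beta X$ also
misses $K$. This closure is compact and $\mathcal F$ is closed under finite
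intersections, so some $F\in\mathcal F$ with $x\in F$ misses $E$. In other
words, $F\cap A\sub U$ and $F\cap B\sub V\sub X\sm U$.

Hence \eqref{eq:2} has a solution for $f$ and $t=(F,p,q)$, and so
$x\in F\cap A\sub c_f(t)$. But $x\notin c_g(t)$, since
$x\in F\cap\{g\geq q\}$. Therefore $c_f\neq c_g$.
\end{proof}

The version for dense subspaces follows by restriction, as in \cite{Tk}.

\begin{thm}\label{Th:2}
Let $Y$ be dense in a Tychonoff space $X$. Then
\[
w(X)\leq |C(X)|\leq nw(Y)^{Nag(Y)}.
\]
In particular, $w(X)\leq nw(Y)^\om\leq nw(X)^\om$ if $Y$ is a Lindel\"of
$\Sigma$-space.
\end{thm}

\begin{proof}
A continuous function on $X$ is determined by its values on $Y$. Hence
$w(X)\leq |C(X)|\leq |C(Y)|$, and Theorem~\ref{Th:1} applies to $Y$.
\end{proof}

\section{An application to topological groups}\label{Sec:3}
In a Lindel\"of group, a small separating family can be written down
explicitly. This gives the upper bound of \cite[Theorem~3.2]{Tk}.

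\begin{thm}\label{Th:3}
If a Hausdorff topological group $H$ has a dense subgroup $G$ which is a
Lindel\"of $\Sigma$-space, then $w(H)\leq\psi(G)^\om$.
\end{thm}

\begin{proof}
Let $\{P_i: i<\psi(G)\}$ be open subsets of $G$ whose intersection is $\{e\}$.
For each $i$, choose an open symmetric neighborhood $W_i$ of $e$ in $G$ with
$W_i^4\sub P_i$. Since $G$ is Lindel\"of, it has a countable cover
$\mathcal B_i$ by left translates of $W_i$.

Given distinct $x,y\in G$, take $i$ with $x^{-1}y\notin P_i$ and elements
$aW_i\ni x$ and $bW_i\ni y$ of $\mathcal B_i$. If these two sets met, we would
have $a^{-1}b\in W_i^2$ and $x^{-1}y\in W_i^4\sub P_i$. So
$\bigcup_i\mathcal B_i$ is a separating family of size at most $\psi(G)$. By
Theorem~\ref{Th:1}, $w(H)\leq |C(H)|\leq |C(G)|\leq\psi(G)^\om$.
\end{proof}

\section{Lindel\"of $\Sigma$-subspaces of separable Hausdorff spaces}\label{Sec:4}
The next result is \cite[Theorem~4.1]{Tk}. We derive it from the family of
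regular open sets, which is used in \cite{Tk} for Lindel\"of $P$-spaces. Recall
that regular Lindel\"of spaces are Tychonoff.

\begin{thm}\label{Th:4}
A regular Lindel\"of $\Sigma$-subspace $X$ of a separable Hausdorff space $Z$
has weight at most $\cont$.
\end{thm}

\begin{proof}
Let $D$ be a countable dense subset of $Z$. If $O$ is open in $Z$, then
$\overline O=\overline{O\cap D}$, so there are at most $\cont$ sets of the form
$\Inte\overline O$. Such a set contains $O$, and disjoint open sets give
disjoint sets of this form. Their traces on $X$ therefore make up a separating
family, and Theorem~\ref{Th:1} yields $w(X)\leq\cont^\om=\cont$.
\end{proof}

A Hausdorff space is called a Lindel\"of $\Sigma$-space if it has a cover
$\mathcal C$ by compact sets and a countable family $\mathcal F$ of closed sets
such that, whenever $C\in\mathcal C$ lies in an open set $U$, some
$F\in\mathcal F$ satisfies $C\sub F\sub U$. Every $\sigma$-compact Hausdorff
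space qualifies, with $\mathcal F=\mathcal C$. Problem~4.2 of \cite{Tk} asks
whether Theorem~\ref{Th:4} remains true for these spaces. It does not, and the
same example shows that $w(X)\leq nw(X)^\om$ can fail for them.

\begin{example}\label{Exa:1}
There is a separable $\sigma$-compact Hausdorff space $X$ with
$nw(X)\leq\cont$ and $w(X)\geq 2^\cont$.
\end{example}

\begin{proof}
The compact space $K=\beta\om$ is separable and has weight $\cont$ and
cardinality $2^\cont$. Let $X=(\om\times K)\cup\{\infty\}$, where $\om\times K$
is open and carries the product topology. The basic neighborhoods of $\infty$
are the sets
\[
O(m,S)=\{\infty\}\cup\{(n,z): n\geq m,\ z\in K\sm S\},
\]
with $m\in\om$ and $S\sub K$ finite. The open sets $\{n\}\times K$ and
$O(n+1,\emp)$ are disjoint, so $X$ is Hausdorff. It is $\sigma$-compact, and it
is separable because $\om\times K$ is dense in it. A base of $\om\times K$
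together with $\{\infty\}$ is a network for $X$, whence $nw(X)\leq\cont$.

Given fewer than $2^\cont$ basic neighborhoods $O(m_i,S_i)$, choose
$z\in K\sm\bigcup_i S_i$. Then $(m_i,z)\in O(m_i,S_i)\sm O(0,\{z\})$ for every
$i$, so these neighborhoods do not form a base at $\infty$. Hence
$w(X)\geq 2^\cont$.
\end{proof}

\end{document}
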